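\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}
\def\add{\operatorname{add}}
\def\Dsg{\mathsf{D}_{\mathrm{sg}}}
\def\D{\mathsf{D}}
\def\dx{\operatorname{dx}}
\def\edim{\operatorname{edim}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\HH{\operatorname{H}}
\def\L{\Lambda}
\def\m{\mathfrak{m}}
\def\mod{\operatorname{mod}}
\def\rad{\operatorname{rad}}
\def\rk{\operatorname{rk}}
\def\soc{\operatorname{soc}}
\def\Tor{\operatorname{Tor}}
\def\Z{\mathbb{Z}}
\def\calS{\mathcal{S}}
\def\calP{\mathcal{P}}

\begin{document}

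\title[Thick subcategories beyond radical cube zero]{Thick subcategories and mapping cones\\ beyond radical cube zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a weakly symmetric Artin algebra of arbitrary Loewy length a matrix counting the simple summands of the hearts of its projective modules. If it is irreducible with spectral radius greater than two, then one mapping cone leads from any nonprojective module to a simple module, and the stable category has only trivial thick subcategories. Applying the method over the Koszul complex, we prove uniform dominance for Gorenstein local rings of codimension $c\ge3$ that have multiplicity at most $2c+1$, are connected sums, or are compressed of socle degree other than three. The multiplicity bound is sharp for every $c$. We also determine all dominant Gorenstein rings of codimension at most four.
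\end{abstract}

\maketitle

\section{Introduction}

Let $\L$ be a weakly symmetric Artin algebra, with indecomposable projective modules $P_1,\dots,P_r$ and simple tops $S_1,\dots,S_r$. Suppose for the moment that $\L$ is a split indecomposable algebra over a field with $(\rad\L)^3=0$. The spectral radius of its Ext matrix then controls the growth of resolutions (Benson \cite{Ben}) and the existence of Ext-finite modules (Erdmann \cite{Er}). Kimura \cite[Theorem 1.1]{Ki} proved that $\underline{\mod}\,\L$ has only trivial thick subcategories unless this radius equals two.

Our first result removes the bound on the Loewy length and the ground field, and shows that a single cone suffices. The \textit{heart} of $P_i$ is $H_i=\rad P_i/\soc P_i$, taken to be zero if $P_i$ is simple. Let $F_{ij}$ be the multiplicity of $S_j$ as a \textit{direct summand} of $H_i$, and let $\lambda$ be the spectral radius of $F=(F_{ij})$. Matrices of size one count as irreducible.

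\begin{thm}\label{A}
Assume that $F$ is irreducible, and that either $\lambda>2$, or $\lambda<2$ and $(\rad\L)^3=0$. For every nonprojective $X\in\mod\L$ there are $m\ge0$ and a morphism $\Omega^{-m}X\to X$ in $\underline{\mod}\,\L$ whose cone has a direct summand $\Omega^tS_i$ for some $t\in\Z$ and some $i$. Consequently, $\add\L$ and $\mod\L$ are the only thick subcategories of $\mod\L$ containing $\L$.
\end{thm}

\noindent For the algebras of \cite{Ki} with $(\rad\L)^2\ne0$, the matrix $F$ is the Ext matrix and is irreducible \cite[Lemma 3.4]{Ki}. Thus Theorem \ref{A} contains \cite[Theorem 1.1]{Ki}. When $\lambda>2$, the nonsimple summands of the hearts are arbitrary.

Now let $(R,\m,k)$ be a commutative Noetherian local ring with singularity category $\Dsg(R)$. Write $\langle X\rangle_n$ for the objects built from $X$ by shifts, finite sums, summands and at most $n-1$ cones. Following Takahashi \cite{T23,T26}, $R$ is \textit{dominant} if $k$ lies in the thick closure of each nonzero object of $\Dsg(R)$. It is \textit{uniformly dominant} if its \textit{dominant index}
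$$
\dx(R)=\inf\{n\ge-1\mid k\in\langle X\rangle_{n+1}\text{ for all }0\ne X\in\Dsg(R)\}
$$
is finite. Kobayashi and Mifune \cite{KM} showed that Golod rings are uniformly dominant, but a Gorenstein Golod ring is a hypersurface. To our knowledge, the only previous dominance theorem for Gorenstein rings of codimension $c\ge3$ is \cite[Theorem 7.3]{Ki}. It treats equicharacteristic rings with $\m^3=0$, or with multiplicity $\mathrm e(R)\le c+2$ and infinite residue field, and it gives no bound on $\dx(R)$.

By an \textit{Artinian reduction} of a Gorenstein ring $R$ we mean its quotient by a maximal regular sequence that is part of a minimal generating set of $\m$. We call an Artinian Gorenstein ring a \textit{connected sum} if its maximal ideal has a minimal generating set $x_1,\dots,x_a,y_1,\dots,y_b$ with $a,b\ge1$ and all $x_iy_j=0$. This covers every nontrivial connected sum over $k$ in the sense of \cite{AAM}; see \cite{ACLY}. An \textit{embedded deformation} of the completion $\widehat R$ is a presentation $\widehat R\cong Q/(f)$, where $(Q,\mathfrak n)$ is local and $f\in\mathfrak n^2$ is a nonzerodivisor.

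\begin{thm}\label{B}
Let $R$ be a Gorenstein local ring of codimension $c\ge3$. Then $\dx(R)\le2\edim R+1$ under each of the following conditions.
\begin{enumerate}[\rm(1)]
\item $\mathrm e(R)\le2c+1$.
\item Some Artinian reduction of $R$ is a connected sum.
\item Some Artinian reduction $\overline R$ has $\overline R/\soc\overline R$ Golod. This holds if $\overline R$ is compressed of socle degree different from three.
\item $c\le4$ and $\widehat R$ has no embedded deformation.
\end{enumerate}
\end{thm}

\noindent No assumption is made on the characteristic or on $k$. In particular, (1) answers \cite[Question 7.1]{KT} in full. For every $c\ge3$ the bound in (1) is optimal, and socle degree three must be excluded in (3); see Example \ref{sharp}. Condition (4) leads to a classification.

\begin{cor}\label{C}
For a Gorenstein local ring $R$ of codimension $2$, $3$ or $4$, the following are equivalent: $R$ is uniformly dominant; $R$ is dominant; $\widehat R$ has no embedded deformation.
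\end{cor}

The idea of finding a morphism $\Omega^{-m}X\to X$ by counting dimensions is taken from \cite{Ki}, and it parallels the theory of regular modules over wild hereditary algebras \cite{Ke}. In \cite{Ki} this morphism is studied in an abelian category of modules concentrated in two degrees, which is not available here. We show instead that, unless a simple module splits off the cone, the ranks of the morphism form an additive function in the sense of \cite{HPR} along the Auslander--Reiten triangles of the simple modules. Such a function grows too quickly to be a rank.

Section 2 develops this argument in a triangulated category. Section 3 proves Theorem \ref{A}. Section 4 applies Section 2 to DG modules over the Koszul complex, and Section 5 deduces Theorem \ref{B} and Corollary \ref{C}.

\section{Auslander--Reiten triangles and mapping cones}

This section contains the two lemmas common to both theorems. One restricts the ranks of a morphism, and the other constructs morphisms of nonzero rank.

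\begin{nota}\label{setup}
Let $O$ be a commutative Artinian ring, with length function $\ell$ and Matlis duality $D$. We work in an $O$-linear triangulated category with suspension $\Sigma$. Fix an integer $p\ge2$ and objects $S_1,\dots,S_r$ satisfying the following.
\begin{enumerate}[\rm(a)]
\item Each $\End(S_i)$ is a division ring, and $\Hom(S_i,S_j)=0$ for $i\ne j$.
\item Each $\Hom(S_i,Y)$ has finite length, and there are isomorphisms $\Hom(Y,\Sigma^{1-p}S_i)\cong D\Hom(S_i,Y)$ natural in $Y$.
\end{enumerate}
By (b) and Yoneda's lemma, the composition pairing
$$\Hom(Y,\Sigma^{1-p}S_i)\times\Hom(S_i,Y)\to\Hom(S_i,\Sigma^{1-p}S_i)$$
is nondegenerate in both variables. Moreover, $\Hom(S_i,\Sigma^{1-p}S_j)$ vanishes for $i\ne j$, and for $i=j$ it equals $\delta_i\End(S_i)$ for any nonzero element $\delta_i$. We fix triangles
\begin{equation}\label{AR}
\Sigma^{-p}S_i\to M_i\to S_i\xrightarrow{\delta_i}\Sigma^{1-p}S_i.
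\end{equation}
An object is \textit{$\calS$-free} if no $\Sigma^tS_i$ is a direct summand of it. For $f:Y\to X$, let $r_f(Z)$ be the length of the image of $\Hom(Z,f)$.
\end{nota}

The first lemma says that \eqref{AR} is an Auslander--Reiten triangle.

\begin{lem}\label{mesh}
If $w\delta_i\ne0$, then $w$ is a split monomorphism. If $\delta_iw\ne0$, then $w$ is a split epimorphism. Hence, for $\calS$-free $X$, both $\Hom(-,X)$ and $\Hom(X,-)$ turn $\Sigma^{t-p}S_i\to\Sigma^tM_i\to\Sigma^tS_i$ into a short exact sequence.
\end{lem}

\begin{proof}
If $w\delta_i\ne0$, nondegeneracy gives $g$ with target $\Sigma^{1-p}S_i$ and $gw\delta_i\ne0$. Then $gw$ is a nonzero element of a division ring, so it is invertible. The second assertion is dual, and the third follows from the long exact sequences.
\end{proof}

\begin{lem}\label{rank}
Let $f:Y\to X$ be a morphism such that $X$, $Y$ and the cone $Z$ of $f$ are $\calS$-free. Then $r_f(\Sigma^tM_i)=r_f(\Sigma^tS_i)+r_f(\Sigma^{t-p}S_i)$ for all $t$ and $i$.
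\end{lem}

\begin{proof}
Let $C(V)$ be the complex
$$\Hom(\Sigma^tS_i,V)\to\Hom(\Sigma^tM_i,V)\to\Hom(\Sigma^{t-p}S_i,V),$$
placed in degrees $0,1,2$. The triangle on $f$ gives a doubly infinite exact sequence of complexes
$$\cdots\to C(Y)\to C(X)\to C(Z)\to C(\Sigma Y)\to\cdots.$$
Its terms $C_n$ are acyclic by Lemma \ref{mesh}. Let $I_n$ be the image of $C_{n-1}\to C_n$. The sequences $0\to I_n\to C_n\to I_{n+1}\to0$ give $\HH^j(I_n)\cong\HH^{j+3}(I_{n-3})=0$ for $j\ge0$. So the image of $C(f)$ is acyclic, and we take lengths.
\end{proof}

\begin{lem}\label{cut}
Let $B=\bigoplus_i(\Sigma^tS_i)^{n_i}$, and let $A\xrightarrow{a}M\xrightarrow{b}B\xrightarrow{\delta}\Sigma A$ be the corresponding direct sum of shifts of the triangles \eqref{AR}. Let $M=M'\oplus M''$, let $X$ be $\calS$-free, and let $Y$ be any object. Assume that:
\begin{enumerate}[\rm(1)]
\item there is $u:B\to X$ such that $ub$ vanishes on $M'$, and $u\iota\ne0$ for all $0\ne\iota\in\End(B)$;
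\item $\ell\Hom(Y,\Sigma A)>\ell\Hom(Y,\Sigma M'')$.
\end{enumerate}
Then there is $f:Y\to X$ with $r_f(\Sigma^tS_i)>0$ for some $i$.
\end{lem}

\begin{proof}
By Notation \ref{setup}, composition with $\delta$ is a bijection $\End(B)\to\Hom(B,\Sigma A)$. Let $\pi:M\to M''$ be the projection, and let $b''$ be the restriction of $b$ to $M''$. Choose a triangle
$$A\xrightarrow{\pi a}M''\xrightarrow{j}C\xrightarrow{q}\Sigma A.$$
There is $\kappa:B\to C$ with $\kappa b=j\pi$ and $q\kappa=\delta$. In particular, $j=\kappa b''$.

Since $ub''\pi a=uba=0$, we have $ub''=u'j$ for some $u':C\to X$. Then $(u'\kappa-u)b=0$, so $u'\kappa-u$ factors through $\delta$. Lemma \ref{mesh} gives $u'\kappa=u$.

By (2), some nonzero $g:Y\to\Sigma A$ is killed by $\Sigma(\pi a)$. Write $g=qg'$ and put $f=u'g'$. By nondegeneracy there is $v:B\to Y$ with $gv\ne0$, and then $gv=\delta\iota$ for some $0\ne\iota\in\End(B)$. As $q(g'v-\kappa\iota)=0$, there is $h:B\to M''$ with $g'v-\kappa\iota=jh=\kappa b''h$. But $\delta b''h=0$ forces $b''h=0$. Hence $fv=u'\kappa\iota=u\iota\ne0$.
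\end{proof}

We now combine the two lemmas in the form needed for commutative rings.

\begin{prop}\label{three}
Let $r=1$ and $S=S_1$. Assume that $M_1$ has a direct summand $\Sigma^{-a_1}S\oplus\Sigma^{-a_2}S\oplus\Sigma^{-a_3}S$ with $0<a_j<p$. Let $X$ be an object with $\Hom(\Sigma^tS,X)\ne0$ for all $t$. Then there are $m\ge0$ and $f:\Sigma^mX\to X$ whose cone is not $\calS$-free.
\end{prop}

\begin{proof}
If $X$ is not $\calS$-free, take $f=0$. So let $X$ be $\calS$-free.

Consider a sequence $(z_n)_{n\in\Z}$ of nonnegative integers satisfying
\begin{equation}\label{super}
z_n+z_{n-p}\ge z_{n-a_1}+z_{n-a_2}+z_{n-a_3}\quad\text{for all }n.
\end{equation}
Let $\beta-\alpha\ge2p$ and sum over $\alpha+p\le n\le\beta$. Each $z_n$ with $\alpha+p\le n\le\beta-p$ occurs twice on the left and three times on the right. Therefore
\begin{equation}\label{iso}
\sum_{n=\alpha+p}^{\beta-p}z_n\le\sum_{n=\alpha}^{\alpha+p-1}z_n+\sum_{n=\beta-p+1}^{\beta}z_n.
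\end{equation}

The positive integers $x_n=\ell\Hom(\Sigma^nS,X)$ satisfy \eqref{super} by Lemma \ref{mesh}. By \eqref{iso}, they are unbounded both as $n\to\infty$ and as $n\to-\infty$. Put $a=a_1$ and $w=x_0+\dots+x_{p-1}$, and choose $N$ with $2^N>2w$. By unboundedness there are $s,t\ge(N+1)p$ with
$$x_t>x_{t-a}\quad\text{and}\quad x_{-s-a}>x_{-s}.$$

Put $m=t+s+p$ and $Y=\Sigma^mX$. We apply Lemma \ref{cut} with $B=\Sigma^tS$ and $M'=\Sigma^{t-a}S$. Condition (1) holds because $x_t>x_{t-a}$ and $\End(B)$ is a division ring. By Notation \ref{setup}(b) we have $\ell\Hom(Y,\Sigma^nS)=x_{n+p-1-m}$. Lemma \ref{mesh} then gives
\begin{align*}
\ell\Hom(Y,\Sigma A)-\ell\Hom(Y,\Sigma M'')&=\ell\Hom(Y,\Sigma M')-\ell\Hom(Y,\Sigma B)\\
&=x_{-s-a}-x_{-s}>0.
\end{align*}
We obtain $f:Y\to X$ such that the numbers $z_n=r_f(\Sigma^nS)$ satisfy $z_t\ge1$.

Suppose that the cone of $f$ is $\calS$-free. Then $(z_n)$ satisfies \eqref{super} by Lemma \ref{rank}. Since $z_n\le\min\{x_n,x_{n-m}\}$, inequality \eqref{iso} with $\alpha=0$ and $\beta=m+p-1$ gives $\sum_{n=p}^{m-1}z_n\le2w$. On the other hand, put $\mu_j=\sum_{|n-t|\le jp}z_n$. Then \eqref{iso} gives $\mu_j\le\mu_{j+1}-\mu_j$, so $\mu_N\ge2^N>2w$. This is a contradiction, because $p\le t-Np$ and $t+Np\le m-1$.
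\end{proof}

\section{The numerical inequalities and weakly symmetric algebras}

In this section we prove Theorem \ref{A}. The nonsimple summands of the hearts turn the recurrence of \cite[Section 4]{Ki} into an inequality, so we first extend \cite[Lemma 4.2]{Ki} to inequalities. Vectors are compared entrywise.

\begin{lem}\label{numerical}
Let $F$ be an irreducible $r\times r$ matrix of nonnegative integers with spectral radius $\lambda>2$. Assume that $F$ is self-adjoint for $\langle x,y\rangle=\sum_ix(i)y(i)/d_i$, where all $d_i>0$. Let $(x_n)_{n\ge0}$ and $(y_n)_{n\ge0}$ be sequences of nonzero vectors in $\Z_{\ge0}^r$, both satisfying
\begin{equation}\label{vsuper}
z_{n+1}+z_{n-1}\ge Fz_n\quad(n\ge1).
\end{equation}
Then for every $N$ there are $s,t\ge N$ with $\langle Fx_t-x_{t-1},y_s\rangle>\langle x_t,y_{s-1}\rangle$.
\end{lem}

\begin{proof}
Let $v>0$ be a Perron eigenvector of $F$, and write $\lambda=\rho+\rho^{-1}$ with $\rho>1$. Call a sequence \textit{homogeneous} if equality holds in \eqref{vsuper}. Diagonalizing $F$ shows that a homogeneous sequence has the form
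\begin{equation}\label{asymp}
q_n=\rho^n(\alpha v+(-1)^nv')+o(\rho^n),\qquad Fv'=-\lambda v'.
\end{equation}
Here $\alpha>0$ provided that some $n$ satisfies
\begin{equation}\label{rise}
\langle v,q_n\rangle>0\quad\text{and}\quad\langle v,q_n\rangle\ge\langle v,q_{n-1}\rangle.
\end{equation}
A sequence in $\Z_{\ge0}^r$ satisfying \eqref{vsuper} is either eventually zero or satisfies \eqref{rise} for all large $n$. Indeed, $\langle v,-\rangle$ takes only finitely many values below any bound on $\Z^r_{\ge0}$, so \eqref{rise} holds for some $n$ unless the sequence is eventually zero. It then persists because $\lambda>2$.

\textit{Step 1.} Define polynomials by $U_{-1}=0$, $U_0=1$ and $U_{n+1}(\xi)=\xi U_n(\xi)-U_{n-1}(\xi)$. We claim that the matrices $U_n(F)$ have nonnegative entries. Consider the generalized Cartan matrix $\left(\begin{smallmatrix}2&-F\\-F&2\end{smallmatrix}\right)$ of size $2r$. Its Weyl group contains the maps $(x,y)\mapsto(Fy-x,y)$ and $(x,y)\mapsto(x,Fx-y)$. Apply them alternately to the simple root $(0,\epsilon_i)$, where $\epsilon_i$ is a standard basis vector. This shows that $U_n(F)\epsilon_i$ is one half of a root. Every root is positive or negative \cite[1.3 and 3.7]{Kac}, and $\langle v,U_n(F)\epsilon_i\rangle=U_n(\lambda)\langle v,\epsilon_i\rangle>0$ for $n\ge0$. The claim follows.

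\textit{Step 2.} Let $(z_n)$ be a sequence in $\Z^r_{\ge0}$ satisfying \eqref{vsuper}. We claim that for all large $t$, the homogeneous sequence with $q_{-1}=z_{t-1}$ and $q_0=z_t$ has $q_n\ge0$ for all $n\ge0$.

If $-\lambda$ is an eigenvalue, then by the Perron--Frobenius theorem the graph of $F$ is bipartite, say with parts $I_0$ and $I_1$. In that case $(z_n)$ is the sum of two sequences satisfying \eqref{vsuper}, whose $n$th terms are supported on $I_n$ and on $I_{n+1}$ respectively (indices modulo two). The claim is additive, so we may then assume that $z_n$ is supported on $I_n$.

We may also assume that $(z_n)$ is not eventually zero, so it satisfies \eqref{rise} at some $t_0$. Let $(z_n^0)$ be the homogeneous sequence agreeing with $(z_n)$ at $t_0-1$ and $t_0$. Then $z_n^0\ge0$ for large $n$ by \eqref{asymp}. This is clear if $v'=0$. In the bipartite case $z^0_n$ is supported on $I_n$, which forces $\alpha v+(-1)^nv'$ to equal $2\alpha v$ on $I_n$. Put $h_i=z_{i+1}+z_{i-1}-Fz_i\ge0$. For $t>t_0$ we have
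$$q_n=z^0_{t+n}+\sum_{i=t_0}^{t-1}U_{t+n-i-1}(F)h_i,$$
and the claim follows from Step 1.

\textit{Step 3.} Choose $t\ge N$ so large that Step 2 applies to $(x_n)$ and that $(x_n)$ satisfies \eqref{rise} at $t$. Let $(q_n)$ be the resulting homogeneous sequence, so that $q_0=x_t$ and $q_1=Fx_t-x_{t-1}$. Put $\Phi(n,s)=\langle q_{n+1},y_s\rangle-\langle q_n,y_{s-1}\rangle$. Since $q_{n+1}\ge0$, for $s\ge2$ we have
$$\Phi(n,s)\ge\langle q_{n+1},Fy_{s-1}-y_{s-2}\rangle-\langle q_n,y_{s-1}\rangle=\Phi(n+1,s-1).$$
Choose $s_0\ge1$ at which $(y_n)$ satisfies \eqref{rise}. By \eqref{asymp},
$$\Phi(0,s_0+n)\ge\Phi(n,s_0)=\rho^n(\gamma+(-1)^n\gamma')+o(\rho^n)$$
for some constant $\gamma'$, where $\gamma=\alpha(\rho\langle v,y_{s_0}\rangle-\langle v,y_{s_0-1}\rangle)>0$. Hence $\Phi(0,s)>0$ for infinitely many $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $\L$ is not semisimple. By irreducibility, no $S_i$ is then projective. We work in $\underline{\mod}\,\L$, with $\Sigma=\Omega^{-1}$.

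The Auslander--Reiten formula gives $\Hom(Y,\Omega\nu S_i)\cong D\Hom(S_i,Y)$, where $\nu$ is the Nakayama functor, and $\nu S_i\cong S_i$ by weak symmetry. So Notation \ref{setup} applies with $p=2$. A simple submodule of a module $V$ without projective summands gives a nonzero stable morphism to $V$. In particular, $0\to\soc P_i\to\rad P_i\to H_i\to0$ yields a triangle
$$\Sigma^{-1}S_i\to H_i\to\Sigma S_i\to S_i$$
whose last morphism is nonzero. Thus $M_i\cong\Sigma^{-1}H_i$. Write $H_i=H_i'\oplus\bigoplus_jS_j^{F_{ij}}$, and put $d_i=\ell\End(S_i)$.

The standard description of the middle terms of almost split sequences \cite[VII.1 and X.1]{ARS} identifies $F_{ij}d_j$ with the length of the module of irreducible morphisms $S_j\to\Sigma S_i$. It identifies $F_{ji}d_i$ with the corresponding length for $\Sigma^{-1}S_j\to S_i$. These lengths agree, so $F$ is self-adjoint for the form in Lemma \ref{numerical}. Let $v>0$ be a Perron eigenvector.

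If $X$ is not $\calS$-free, the zero morphism has the required cone. So let $X\ne0$ be $\calS$-free, and put $x_n(i)=\ell\Hom(\Sigma^nS_i,X)$. Each vector $x_n$ is nonzero, as one sees from the socle of $\Omega^nX$. Lemma \ref{mesh} gives
$$x_{n+1}+x_{n-1}=Fx_n+h_n,\qquad h_n(i)=\ell\Hom(\Sigma^nH_i',X).$$
If $\lambda<2$ and $(\rad\L)^3=0$, then $h_n=0$. Hence $n\mapsto\langle v,x_n\rangle$ is positive and strictly concave on $\Z$, which is impossible. So let $\lambda>2$.

Put $w=\langle v,x_0\rangle$, and choose $N\ge1$ with $(2/\lambda)^Nw<\min_iv(i)/d_i$. Apply Lemma \ref{numerical} to $x_n$ and $y_n=x_{-n}$ to obtain $s,t\ge N$. Put $m=t+s+1$ and $Y=\Sigma^mX$.

The kernel of $\Hom(\Sigma^{t+1}S_i,X)\to\Hom(\Sigma^tH'_i,X)$ has length at least $(Fx_t-x_{t-1})(i)$. It therefore contains $n_i$ elements that are linearly independent over $\End(S_i)$, where $n_id_i\ge(Fx_t-x_{t-1})(i)$. These elements define
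$$u:B=\bigoplus_i(\Sigma^{t+1}S_i)^{n_i}\to X$$
with $u\iota\ne0$ for all $0\ne\iota\in\End(B)$. In the notation of Lemma \ref{cut}, $M=\bigoplus_i(\Sigma^tH_i)^{n_i}$, and $ub$ vanishes on the copies of the $\Sigma^tH_i'$. The rest of $M$ is a sum of copies of the $\Sigma^tS_j$. After a change of basis over each $\End(S_j)$, the morphism $ub$ vanishes on all but at most $x_t(j)/d_j$ copies of $\Sigma^tS_j$. Let $M''$ be the sum of these remaining copies.

Since $\ell\Hom(Y,\Sigma^nS_i)=x_{n+1-m}(i)$, we get
$$\ell\Hom(Y,\Sigma A)\ge\langle Fx_t-x_{t-1},y_s\rangle>\langle x_t,y_{s-1}\rangle\ge\ell\Hom(Y,\Sigma M'').$$
Lemma \ref{cut} provides $f:Y\to X$ such that the vectors $z_n=(r_f(\Sigma^nS_i))_i$ satisfy $z_{t+1}\ne0$.

Suppose that the cone of $f$ is $\calS$-free. By Lemma \ref{rank}, the numbers $a_n=\langle v,z_n\rangle$ satisfy $a_{n+1}+a_{n-1}\ge\lambda a_n$. We have $a_0,a_m\le w$, so $a_n\le w$ for $0\le n\le m$ by convexity. Iterating $a_n\le(2/\lambda)\max\{a_{n-1},a_{n+1}\}$ gives $a_{t+1}\le(2/\lambda)^Nw$. By the choice of $N$ this forces $z_{t+1}=0$, a contradiction.

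Finally, a thick subcategory containing $\L$ and a nonprojective module is closed under syzygies, cosyzygies and cones, so it contains some $S_i$. It then contains $H_i$, and hence every $S_j$ with $F_{ij}>0$. By irreducibility it contains all simple modules, so it is $\mod\L$.
\end{proof}

\section{The Koszul complex and its heart}

The heart of a commutative Gorenstein ring often has no simple summand. We show here that such summands appear in many cases after passing to the Koszul complex.

\begin{nota}
In this section $(R,\m,k)$ is an Artinian Gorenstein local ring with $c=\edim R\ge3$, and $H=\m/\soc R$. Let $K$ be the Koszul DG algebra on a minimal generating set of $\m$. Let $\D^f(K)$ be the derived category of DG $K$-modules with homology of finite length, and let $\Dsg(K)$ be its quotient by the thick closure of $K$. We write $\Hom_R$ and $\Hom_K$ for morphisms in $\Dsg(R)=\underline{\mod}\,R$ and in $\Dsg(K)$. Unadorned tensor products are over $R$.
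\end{nota}

The functor $K\otimes-$ is left adjoint to restriction. Since the $R$-dual of $K$ is $\Sigma^{-c}K$, the functor $\Sigma^{-c}K\otimes-$ is right adjoint to restriction. All three functors preserve perfect objects, so the adjunctions descend to the quotients:
\begin{equation}\label{adj}
\Hom_K(K\otimes X,Y)\cong\Hom_R(X,Y),\qquad\Hom_K(Y,K\otimes X)\cong\Hom_R(Y,\Sigma^cX).
\end{equation}
The Betti numbers of $k$ are unbounded, since $R$ is not a hypersurface. Hence the shifts of $k$ are pairwise nonisomorphic in $\Dsg(R)$, and so also in $\Dsg(K)$.

\begin{lem}\label{serre}
\begin{enumerate}[\rm(1)]
\item $K\otimes k\cong\bigoplus_{i=0}^c(\Sigma^ik)^{\binom ci}$ in $\D^f(K)$. This holds over any local ring of embedding dimension $c$.
\item $\Hom_K(k,k)=k$, and $\Hom_K(\Sigma^ik,k)=0$ for $1\le i\le c$.
\item The object $k$ of $\Dsg(K)$ satisfies Notation \ref{setup} with $r=1$ and $p=c+2$.
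\end{enumerate}
\end{lem}

\begin{proof}
(1) By adjunction, $\varphi\in\Ext^i_R(k,k)$ gives a morphism $K\otimes k\to\Sigma^ik$ in $\D^f(K)$. On $\HH_i$ it is the composite of the natural map $K_i\otimes k\to\Tor_i^R(k,k)$ with $\varphi$. This natural map is injective, because $K$ is a degreewise split subcomplex of the minimal resolution of $k$ \cite[Section 6.3]{Av98}. So suitable classes $\varphi$ define a quasi-isomorphism.

(2) By (1) and \eqref{adj} we have $\bigoplus_i\Hom_K(\Sigma^ik,k)^{\binom ci}\cong\Hom_R(k,k)=k$. The term with $i=0$ is nonzero.

(3) Finiteness follows from (1) and \eqref{adj}. Auslander--Reiten duality over $R$ gives natural isomorphisms
$$D\Hom_K(K\otimes k,Y)\cong D\Hom_R(k,Y)\cong\Hom_R(Y,\Sigma^{-1}k)\cong\Hom_K(Y,\Sigma^{-c-1}K\otimes k).$$
As a functor of $Y$, the left side is a sum of $2^c$ nonzero functors, one of which is $D\Hom_K(k,-)$. The right side is a sum of $2^c$ functors $\Hom_K(-,\Sigma^{j-c-1}k)$ with $0\le j\le c$, each with endomorphism ring $k$. By the Krull--Schmidt theorem, $D\Hom_K(k,-)$ is isomorphic to one of the latter. Evaluating at $k$ and using (2) shows that $j=0$.
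\end{proof}

\begin{dfn}
The \textit{heart of $K$} is the object $H_K$ in a triangle
$$\Sigma^{-1}k\to H_K\to\Sigma^{c+1}k\to k$$
in $\Dsg(K)$ whose last morphism is nonzero. It is unique up to isomorphism by Lemma \ref{serre}. Let $\calP$ be the class of finite direct sums of the objects $\Sigma^ik$ with $0\le i\le c$. Let $\sigma(R)$ be the supremum of the number of indecomposable summands of $P$, over all $P\in\calP$ that are direct summands of $H_K$.
\end{dfn}

\begin{thm}\label{criterion}
If $\sigma(R)\ge3$, then for every nonzero $X\in\Dsg(R)$ the residue field is a direct summand of the cone of a morphism between two shifts of $K\otimes X$.
\end{thm}

\begin{proof}
In Notation \ref{setup} we have $M_1=\Sigma^{-c-1}H_K$. A summand $\Sigma^ik$ of $H_K$ with $0\le i\le c$ gives a summand $\Sigma^{-a}k$ of $M_1$ with $0<a<c+2$. Also, $\Hom_K(\Sigma^tk,K\otimes X)\cong\Hom_R(\Sigma^{t-c}k,X)\ne0$ for all $t$. Apply Proposition \ref{three} to $K\otimes X$, shift, and restrict to $R$.
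\end{proof}

To estimate $\sigma(R)$ we compare $H_K$ with $K\otimes H$. By Lemma \ref{serre}(2), a morphism $\varphi$ between objects of $\calP$ is a block triangular matrix whose diagonal blocks $\varphi_0,\dots,\varphi_c$ are matrices over $k$. Put $\rk\varphi=\sum_i\operatorname{rank}\varphi_i$. Diagonal blocks are additive and multiplicative. If $\varphi$ comes from $\D^f(K)$, then $\varphi_i=\HH_i(\varphi)$.

If $\varphi$ factors through $H_K$, then $\sigma(R)\ge\rk\varphi$. Indeed, a suitable square submatrix of $\varphi$ of size $\rk\varphi$ has invertible diagonal blocks, and hence is invertible.

Let $\beta:H\to\Sigma k$ be the connecting morphism of $0\to\soc R\to\m\to H\to0$.

\begin{lem}\label{compare}
Let $\varphi$ be a composite $P\xrightarrow{\psi}K\otimes H\to P'$ in $\D^f(K)$ with $P,P'\in\calP$. Then $\sigma(R)\ge\rk\varphi-2(2^c-1)$. If $(K\otimes\beta)\psi$ is zero on homology, then $\sigma(R)\ge\rk\varphi-(2^c-1)$.
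\end{lem}

\begin{proof}
In $\Dsg(R)$ there is a triangle $\Sigma^{-1}k\to H\xrightarrow{\beta}\Sigma k\xrightarrow{\delta}k$ with $\delta\ne0$, as in Section 3. Consider
$$K\otimes\delta:\bigoplus_i(\Sigma^{i+1}k)^{\binom ci}\to\bigoplus_j(\Sigma^jk)^{\binom cj}.$$
By \eqref{adj}, $\Hom_K(\Sigma^{i+1}k,K\otimes\delta)$ is identified with $\Hom_R(\Sigma^{i+1}k,\Sigma^c\delta)$. By Lemma \ref{mesh}, this map is nonzero exactly when $i=c$. Likewise $\Hom_K(K\otimes\delta,\Sigma^jk)$ is nonzero exactly when $j=0$. So $K\otimes\delta$ has exactly one nonzero component, namely $\Sigma^{c+1}k\to k$. It follows that in $\Dsg(K)$
$$K\otimes H\cong H_K\oplus P'_1\oplus P'_2,\quad P'_1=\bigoplus_{j\ge1}(\Sigma^{j-1}k)^{\binom cj},\quad P'_2=\bigoplus_{i<c}(\Sigma^{i+1}k)^{\binom ci},$$
where the projection onto $P'_2$ is the corresponding component of $K\otimes\beta$.

Thus $\varphi$ is a sum of three morphisms, factoring through $H_K$, $P'_1$ and $P'_2$. The last two have rank at most $2^c-1$. Under the additional hypothesis the last has rank zero. The assertions follow because $\rk$ is subadditive.
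\end{proof}

\begin{prop}\label{connected}
If $\m$ is minimally generated by $x_1,\dots,x_a,y_1,\dots,y_b$ with $a,b\ge1$ and all $x_iy_j=0$, then $\sigma(R)\ge(2^a-1)(2^b-1)\ge3$.
\end{prop}

\begin{proof}
Put $I=(x_1,\dots,x_a)$ and $J=(y_1,\dots,y_b)$. Then $\m(I\cap J)=0$, so $I\cap J=\soc R$ and $H=I/\soc R\oplus J/\soc R$. The sequence $0\to I/\soc R\to R/J\to k\to0$ and its analogue for $R/I$ define morphisms $\alpha_1,\alpha_2:\Sigma^{-1}k\to H$ in the derived category of $R$.

Write the differential of $K$ as $\partial=\partial_x+\partial_y$ according to the two sets of generators, and let $E=K\otimes k$ be the exterior algebra. On homology, $K\otimes\alpha_1$ sends $\omega\in E$ to $\pm[\partial_x\omega]$, and $K\otimes\alpha_2$ sends it to $\pm[\partial_y\omega]$. Here $\omega$ is lifted to $K$. Since $x_iy_j=0$, both $\partial_x\omega$ and $\partial_y\omega$ are cycles of $K\otimes\m$. Their classes are therefore killed by $K\otimes\beta$.

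Let $P\in\calP$ be obtained from $(\Sigma^{-1}K\otimes k)^2$ by omitting its two summands $\Sigma^{-1}k$. Let $\psi:P\to K\otimes H$ be induced by $(\alpha_1,\alpha_2)$. Let $\varphi$ be its composite with $K\otimes H\to K\otimes\m/\m^2$.

The kernel of $\partial_x:E\to E\otimes\m/\m^2$ is the exterior algebra on the $b$ variables belonging to the $y_j$. So this map has rank $2^c-2^b$. Similarly $\partial_y$ has rank $2^c-2^a$, and the two images are independent. Lemma \ref{compare} gives
$$\sigma(R)\ge(2^c-2^b)+(2^c-2^a)-(2^c-1)=(2^a-1)(2^b-1).$$
This is at least $3$ because $a+b\ge3$.
\end{proof}

The next proof uses the numerical formality criterion of Kobayashi and Mifune \cite[Theorem 1.2]{KM}. We need it over a DG algebra, so we repeat their short argument.

\begin{prop}\label{golod}
If $R'=R/\soc R$ is Golod, then $\sigma(R)\ge2c$.
\end{prop}

\begin{proof}
The Koszul complex of $R'$ is $K'=K\otimes R'$, and the maximal ideal of $R'$ is $H$. For $N\in\D^f(K')$ put
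$$p_N=\sum_n\dim_k\Hom_{\D^f(K')}(N,\Sigma^nk)t^n,\qquad h_N=\sum_n\dim_k\HH_n(N)t^n.$$
We claim that $p_N\preccurlyeq h_Np_k$ coefficientwise, and that equality forces $N$ to be a sum of shifts of $k$. Let $i$ be the lowest degree of $\HH(N)$, and consider the triangle
$$\tau_{>i}N\to N\to\Sigma^i\HH_i(N)\xrightarrow{\theta}\Sigma\tau_{>i}N.$$
The inequality follows by induction on $\dim_k\HH(N)$. If equality holds for $N$, then it holds for $\tau_{>i}N$, and $\theta$ is killed by every morphism to a shift of $k$. By induction the target of $\theta$ is a sum of such shifts, so $\theta=0$. This proves the claim.

Put $h=h_{K'}-1$. The Golod property says that $k$ has Poincar\'e series $(1+t)^c/(1-th)$ over $R'$. Adjunction and Lemma \ref{serre}(1) give $p_k=1/(1-th)$. Now let $N=K'\otimes_{R'}H=K\otimes H$. The map $\HH(K')\to\HH(K'\otimes_{R'}k)$ is nonzero only in degree zero, so $h_N=h+((1+t)^c-1)/t$. By adjunction, $p_N$ is the Poincar\'e series of $H$ over $R'$. Thus
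$$p_N=\frac1t\left(\frac{(1+t)^c}{1-th}-1\right)=h_Np_k.$$
By the claim and restriction to $K$, the object $K\otimes H$ lies in $\calP$.

The map $\HH(K\otimes\soc R)\to\HH(K)$ is Matlis dual to $\HH(K)\to\HH(K\otimes k)$, so it has rank one. Hence
$$\dim_k\HH(N)=\dim_k\HH(K')+2^c-2=\dim_k\HH(K)+2(2^c-2).$$
Lemma \ref{compare}, applied to the identity of $N$, gives $\sigma(R)\ge\dim_k\HH(K)-2$. Finally, $\HH_1(K)$ and $\HH_{c-1}(K)$ both have dimension at least $c$.
\end{proof}

\begin{prop}\label{formal}
Assume that $K$ is linked by quasi-isomorphisms of DG rings to $A=\HH(K)$ with zero differential. If the graded $A$-module $A_{\ge1}/A_c$ has a direct summand that is a sum of $n$ simple modules, then $\sigma(R)\ge n$.
\end{prop}

\begin{proof}
We may assume that $n\ge1$. There is an equivalence $\D^f(K)\simeq\D^f(A)$ matching $K$ with $A$ and $k$ with $k$. In the singularity category, $A_{\ge1}\cong\Sigma^{-1}k$ and $A_c\cong\Sigma^ck$. So there is a triangle
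$$\Sigma^{-1}k\to A_{\ge1}/A_c\to\Sigma^{c+1}k\to k.$$
If its last morphism were zero, the second term would be $\Sigma^{-1}k\oplus\Sigma^{c+1}k$, which has no nonzero summand in $\calP$. Hence that morphism is nonzero, and $A_{\ge1}/A_c\cong H_K$.
\end{proof}

\section{Commutative Gorenstein rings}

We now pass to arbitrary dimension and prove the remaining results of the introduction. We then discuss their sharpness and their relation to earlier work.

\begin{prop}\label{reduce}
Let $R$ be a Gorenstein local ring of codimension at least three. If some Artinian reduction $\overline R$ satisfies $\sigma(\overline R)\ge3$, then $\dx(R)\le2\edim R+1$.
\end{prop}

\begin{proof}
Let $K$ and $\overline K$ be the Koszul complexes of $R$ and $\overline R$. There is a quasi-isomorphism $K\to\overline K$. Let $X$ be nonzero in $\Dsg(R)$. The complex $\overline X=\overline R\otimes_R^{\mathbf L}X$ has the same Betti numbers as $X$, so it is nonzero in $\Dsg(\overline R)$.

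Apply Theorem \ref{criterion} to $\overline X$ and restrict to $R$. This is possible because $\overline R$ is perfect over $R$. We find that $k$ is a summand of the cone of a morphism between shifts of $K\otimes_RX$. The degree filtration of $K$ shows that $K\otimes_RX\in\langle X\rangle_{\edim R+1}$. Hence $k\in\langle X\rangle_{2\edim R+2}$.
\end{proof}

The next lemma is a standard kind of splitting argument; compare \cite{ACLY}.

\begin{lem}\label{short}
An Artinian Gorenstein local ring $(R,\m,k)$ of embedding dimension $c\ge3$ and length at most $2c+1$ is a connected sum.
\end{lem}

\begin{proof}
The ideal $(0:\m^2)$ has length $c+1$, while $\m^2$ has length at most $c$. So the image $V_0$ of $(0:\m^2)$ in $V=\m/\m^2$ is nonzero. Multiplication induces a symmetric form $V_0\times V_0\to\soc R$. It is nondegenerate because $(0:(0:\m^2))=\m^2$.

Suppose that $V_0\ne V$, and lift a basis of $V_0$ to $x_1,\dots,x_a\in(0:\m^2)$. Multiplication by $x_i$ defines a linear map $V\to\soc R$. The common kernel of these maps is a complement of $V_0$, and we lift a basis of it to $y_1,\dots,y_b$.

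If $V_0=V$, then $\m^3=0$. The form on $V$ has an orthogonal summand of dimension one or two, and we lift bases of this summand and of its orthogonal complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(2) and (3). These follow from Propositions \ref{connected}, \ref{golod} and \ref{reduce}. If $\overline R$ is compressed of socle degree $s$ with $2\le s\ne3$, then $\overline R/\soc\overline R$ is Golod by \cite[Proposition 6.3]{RS}. Socle degree less than two cannot occur, since $c\ge3$.

(1) Suppose that the associated graded ring of $R$ has a system of parameters of degree one, as it does when $k$ is infinite. Lifting it gives an Artinian reduction of length $\mathrm e(R)$ and embedding dimension $c$. Then Lemma \ref{short} and (2) apply.

If $k$ is finite, such a system exists over a finite extension $k'=k[T]/(\bar g)$. Lift $\bar g$ to a monic polynomial $g$, and put $R'=R[T]/(g)$. This is a Gorenstein local ring that is finite free over $R$. It has the same multiplicity, dimension and embedding dimension as $R$. For $0\ne X\in\Dsg(R)$ we obtain $k'\in\langle R'\otimes_RX\rangle_{2\edim R+2}$ in $\Dsg(R')$. Restriction to $R$ gives the assertion.

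(4) The ring $R$ is not a complete intersection. Write $\widehat R=Q/I$ with $Q$ regular of dimension $\edim R$. The minimal $Q$-free resolution $G$ of $\widehat R$ is a DG algebra, by \cite{BE} for $c=3$ and by \cite{KM80,Ku} for $c=4$. Let $K^Q$ be the Koszul complex of $Q$. The quasi-isomorphisms
$$K^Q\otimes_Q\widehat R\leftarrow K^Q\otimes_QG\to k\otimes_QG=A$$
show that Proposition \ref{formal} applies to any Artinian reduction of $R$. The algebra $A$ has Poincar\'e duality in degree $c$ \cite{AG}. Put $n=\dim_kA_1$ and $N=A_{\ge1}/A_c$. The number of simple summands of $N$ is the dimension of the image of $\soc N$ in $N/A_{\ge1}N$. By Proposition \ref{reduce}, it suffices to show that this number is at least three.

If $c=3$, then $A_1^2=0$ by \cite{BE}. So $N$ is semisimple of dimension $2n\ge6$.

Let $c=4$, so that $\dim_kA_2=2n-2$. Put
$$q=\dim_kA_1^2,\qquad \nu=\dim_k\{x\in A_1\mid xA_1=0\}.$$
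By duality, $xA_1=0$ implies $xA_2=0$, and $\dim_kA_3/A_1A_2=\nu$. So $N$ has $\nu$ simple summands in each of the degrees one and three. In degree two, $\soc N$ is the orthogonal complement of $A_1^2$. This gives at least $2n-2-2q$ further simple summands.

We now use the classification of \cite{KM85,Ku}, as recorded in \cite[Section 3]{Av89}. One has $n\ge6$. After an extension of $k$, which changes neither $\nu$ nor $q$, there is a basis $x_1,\dots,x_n$ of $A_1$ with the following property. The nonzero products $x_ix_j$ with $i<j$ are linearly independent, and they are:
\begin{itemize}
\item none, in type $\mathbf{GGO}$;
\item $x_1x_2$, $x_1x_3$ and $x_2x_3$, in type $\mathbf{GTE}$;
\item $x_ix_{q+1}$ for $1\le i\le q$, where $1\le q\le n-1$, in type $\mathbf{GH}(q)$.
\end{itemize}
Moreover, $\widehat R$ has an embedded deformation if and only if the type is $\mathbf{GH}(n-1)$; see \cite[3.1]{Av89} and \cite[2.2]{Se}. In the first two types $\nu\ge n-3\ge3$. In the third, $\nu=n-1-q\ge1$ by hypothesis, and $N$ has at least $4(n-1-q)\ge4$ simple summands.
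\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Gorenstein rings of codimension two are complete intersections, so their completions have embedded deformations. In view of Theorem \ref{B}(4), it remains to show that an embedded deformation rules out dominance. By \cite[Corollary 4.4]{Se}, it yields an $R$-module of infinite projective dimension with bounded Betti numbers. Objects with bounded Betti numbers form a thick subcategory of $\Dsg(R)$. This subcategory does not contain $k$, because $R$ is not a hypersurface.
\end{proof}

Rings of codimension at most one that are Gorenstein are hypersurfaces, and these are uniformly dominant by \cite{KM}. So Corollary \ref{C} completes the classification in codimension at most four.

For the rings considered in \cite[Corollary 1.4]{Ki}, the dominant index can be determined exactly, in any characteristic.

\begin{cor}
If $(R,\m,k)$ is a Gorenstein local ring with $\m^3=0$ and $\edim R\ge3$, then $\dx(R)=1$.
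\end{cor}

\begin{proof}
Theorem \ref{A} applies with $F=(\edim R)$ and gives $\dx(R)\le1$. Let $X$ be a cyclic module of length two. It is indecomposable and nonfree. It is not isomorphic to any $\Omega^tk$, since these modules have length at least $\edim R$ for $t\ne0$. Hence $k\notin\langle X\rangle_1$.
\end{proof}

\begin{eg}\label{sharp}
Let $c\ge3$. Let $S$ be a graded Gorenstein $k$-algebra with Hilbert function $(1,c-1,1)$, and put $R=S[y]/(y^2)$. Then $R$ is Gorenstein with Hilbert function $(1,c,c,1)$. So it is compressed of socle degree three, and $\mathrm e(R)=2c+2$. All Betti numbers of $R/yR$ equal one, so $R$ is not dominant.

The hypothesis $c\ge3$ in Theorem \ref{B} is also needed. The connected sum $k[x,y]/(xy,x^2-y^2)$ is not dominant, by Corollary \ref{C}.
\end{eg}

\begin{rem}
Over a dominant ring, eventual vanishing of $\Tor^R(M,N)$ forces $M$ or $N$ to have finite projective dimension \cite[Theorem 6.7]{T23}. For the rings of Theorem \ref{B}(4), this vanishing property is a theorem of \c Sega \cite{Se}. For connected sums it was proved by Shekhar and Gupta \cite[Theorem 4.6]{SG} when both summands are generalized Golod. Those proofs rely on rational Poincar\'e series. Theorem \ref{B}(2) gives the property for every connected sum of embedding dimension at least three, with no condition on the summands.
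\end{rem}

\end{document}
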